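\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Large Soluble Groups with the Minimal Condition on Normal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every natural number $n$, a soluble group of cardinality $\aleph_n$ is
constructed, in ZFC, whose normal subgroups are well ordered by inclusion.
It follows that the infinite cardinalities of soluble groups with the minimal
condition on normal subgroups are exactly those below $\aleph_\omega$. This
extends Hartley's theorem that $\aleph_1$ occurs.
\end{abstract}

\section*{Introduction}

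A group satisfies {\em Min-n} if it has no infinite strictly descending chain
of normal subgroups. This paper determines how large a soluble group with
Min-n can be.

Baer \cite{Ba} proved that such a group is locally finite. An example of
\v{C}arin \cite{Ca} shows that it need not satisfy the minimal condition on
all subgroups, even when it is metabelian. Nevertheless, McDougall \cite{Mc}
showed that metabelian groups with Min-n are countable. In 1977 Hartley
\cite{Ha} proved that countability fails at the next step: by constructing
uncountable Artinian modules over countable groups, he obtained groups with
Min-n of derived length 3 and cardinality $\aleph_1$.

This leaves the problem of which cardinals occur. A routine argument with
socle series excludes $\aleph_\omega$ and everything above it. On the other
side, we know of no earlier example of cardinality greater than $\aleph_1$,
even under additional set-theoretic hypotheses. (For large insoluble groups
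with minimal conditions, see \cite{CS}.) We shall prove that

\begin{quote}
{\em for every $n<\omega$ there is a soluble group of cardinality $\aleph_n$
and derived length at most $7n+2$ whose normal subgroups are well ordered by
inclusion}
\end{quote}

\noindent
(Theorem~\ref{main}). Hence

\begin{quote}
{\em an infinite cardinal $\kappa$ is the cardinality of a soluble group with
Min-n if and only if $\kappa<\aleph_\omega$}
\end{quote}

\noindent
(Theorem~\ref{spectrum}). Soluble groups whose normal subgroups are well
ordered were constructed earlier by Silcock \cite{Si}, who adapted a method
of Heineken and Wilson \cite{HW}.

As in \cite{Ha}, the cardinality is raised by passing from a group to an
Artinian module over it. The main step is to do this for uncountable groups:
we construct an Artinian uniserial module of length $\kappa^+$ over a suitable
soluble group of cardinality $\kappa$. (See Theorems~\ref{module}
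and~\ref{step}.) Its generators are given explicitly, as characteristic
functions of well-founded trees inside the group, so no extension problem has
to be solved at limit stages.

The derived length must grow at least linearly with $n$. In the last section
we show, in addition, that a group with Min-n of derived length at most $2n+2$
has cardinality at most $\beth_n$. We do not determine the least derived
length at which $\aleph_n$ occurs when $n\geq2$.

\section*{Preliminaries}

Modules are left modules. A module is {\em uniserial} if its submodules form
a chain; so it is Artinian and uniserial just when they are well ordered.
For a prime $p$ and a set $X$, let $\F_p^X$ be the space of all functions from
$X$ to $\F_p$, and let $\F_p[X]$ be the subspace of functions of finite
support, with its standard basis $\{[t]:t\in X\}$. The characteristic function
of $E\subseteq X$ is $1_E$. If $V$ is a $G$-module, the product in
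$V\rtimes G$ is $(v,g)(v',g')=(v+gv',gg')$, and we regard $V$ and $G$ as
subgroups.

The theorems of Baer and McDougall quoted above are needed only for upper
bounds. The same is true of the following standard fact.

\begin{lemma}\label{socle}
Let $\lambda$ be infinite. An Artinian module $M$ over a ring of cardinality
at most $\lambda$ has cardinality at most $\lambda^+$.
\end{lemma}

\proof
Each factor of the ascending socle series of $M$ has finite length, hence
cardinality at most $\lambda$. A cyclic submodule has cardinality at most
$\lambda$, so it is exhausted by its own socle series in fewer than
$\lambda^+$ steps. That series is induced by the series of $M$. Thus $M$ is
exhausted in at most $\lambda^+$ steps.
\fin

\noindent
{\bf Definition.} Let $V$ be an $\F_pG$-module. A linear functional
$x\colon V\to\F_p$ is {\em free} if the functionals $v\mapsto x(t^{-1}v)$,
for $t\in G$, are pairwise distinct; equivalently, its stabilizer in $G$ is
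trivial. It is {\em separating} if the kernels of these functionals have
intersection $0$.

\medskip

Suppose $x$ is free. By Dirichlet's theorem there is a prime $q>3p$ with
$q\equiv1\pmod p$. Fix such a $q$ and an element $\zeta$ of order $p$ in
$\F_q^*$, and put $\chi_t(v)=\zeta^{x(t^{-1}v)}$ for $t\in G$ and $v\in V$.
Since $\chi_{g^{-1}t}(v)=\chi_t(gv)$, the rule
\[
 \bigl((v,g)u\bigr)(t)=\chi_t(v)\,u(g^{-1}t) \tag{$*$}
\]
makes $\F_q^G$ a module for $V\rtimes G$. We denote its submodule $\F_q[G]$
by $S(x)$. Here
\[
 (v,g)[t]=\chi_{gt}(v)[gt], \tag{$**$}
\]
so the restriction of $S(x)$ to $G$ is the regular module.

Call a subset of $G$ {\em basic} if it has the form
\[
 E=\{t\in G: x(t^{-1}v_i)=k_i\text{ for }i=1,\ldots,m\}
\]
with $v_i\in V$ and $k_i\in\F_p$. The basic sets are a base for a topology on
$G$, the {\em $x$-topology}. It is Hausdorff because $x$ is free, and left
translations are homeomorphisms. (Right translations need not be continuous.)

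A function $\sigma\colon G\to\{0,1,2\}$ will be called {\em rigid} if the only
$g\in G$ with $\sigma(gt)=\sigma(t)$ for all $t$ is $g=1$. For example,
$1_{\{1\}}$ is rigid.

\begin{lemma}\label{induced}
Let $x$ be free.

(i) Every submodule of $\F_q^G$ is closed under pointwise multiplication by
$1_E$, for each basic set $E$.

(ii) $S(x)$ is simple.

(iii) Suppose that $x$ is also separating and that $\sigma$ is rigid. Let
$\theta_0,\theta_1,\theta_2$ lie in different cosets of
$\langle\zeta\rangle$ in $\F_q^*$. Then $y([t])=\theta_{\sigma(t)}$ defines a
free and separating functional on the $(V\rtimes G)$-module $S(x)$.
\end{lemma}

\proof
(i) For $E$ as above, multiplication by $1_E$ is the action of the element
\[
 \prod_{i=1}^m\Bigl(\frac1p\sum_{r=0}^{p-1}\zeta^{-rk_i}(rv_i,1)\Bigr)
\]
of the group algebra of $V\rtimes G$ over $\F_q$.

(ii) If $0\neq u\in S(x)$, some basic set meets the finite support of $u$ in
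exactly one point. By (i), the submodule generated by $u$ contains some
$[t]$, and hence all of them.

(iii) The $\theta_i$ exist because $q>3p$. If $(v,g)$ fixes $y$, then $(**)$
gives $\chi_{gt}(v)\theta_{\sigma(gt)}=\theta_{\sigma(t)}$ for all $t$. So
$\sigma(gt)=\sigma(t)$ for all $t$, and $g=1$. Then $\chi_t(v)=1$ for all
$t$, and $v=0$. Thus $y$ is free. The intersection of the kernels of its
translates is a proper submodule, which is $0$ by (ii).
\fin

\section*{Admissible Pairs}

\noindent
{\bf Definition.} A pair $(G,V)$ is {\em admissible} if
\begin{itemize}
\item $G$ is an infinite soluble group whose normal subgroups are well ordered
by inclusion;
\item $V$ is a non-zero Artinian uniserial $\F_pG$-module for some prime $p$;
\item every simple subquotient of $V$ has a free functional.
\end{itemize}

Our starting point is \v{C}arin's example. Let $G$ be the group of roots of
unity of $3$-power order in an algebraic closure of $\F_2$, and let $V$ be
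their $\F_2$-span. Then $V$ is a field and its submodules are ideals, so $V$
is simple. Since $(g-1)V=V$ for $g\neq1$, every non-zero functional is free.
The subgroups of the Pr\"ufer group $G$ are well ordered. Thus
\[
 \text{there is an admissible pair with $G$ abelian and }
 |G|=|V|=\aleph_0. \tag{$\dagger$}
\]

\begin{proposition}\label{pairs}
Let $(G,V)$ be admissible.

(i) The normal subgroups of $V\rtimes G$ are well ordered by inclusion.

(ii) $V$ has a free and separating functional.

(iii) If $x$ is any such functional, then $(V\rtimes G,S(x))$ is admissible.
\end{proposition}

\proof
(i) The normal subgroups contained in $V$ are well ordered, and so are those
containing $V$. It suffices to show that there are no others. Let $N$ be
normal and not contained in $V$, so that its image $\bar N$ in $G$ is
non-trivial. The submodule $[V,\bar N]=[V,N]$ lies in $N$. If it were proper,
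$V/[V,\bar N]$ would have a simple submodule on which $\bar N$ acts trivially.
Such a module has no free functional. Hence $V\leq N$.

(ii) Take a free functional on the least non-zero submodule of $V$ and extend
it linearly to $V$. The extension is free. The intersection of the kernels of
its translates is a submodule which does not contain the least non-zero one,
so it is $0$.

(iii) This follows from (i) and Lemma~\ref{induced}(ii) and (iii).
\fin

\section*{Trees of Words}

Throughout this section and the next, $\kappa$ is an infinite regular cardinal
and $J=\kappa\times\kappa\times\omega$. We regard $J$ as an alphabet, and use
it to label finite descending sequences in $\kappa^+$. Such sequences are
familiar from the theory of walks on ordinals \cite{To}. All we need is the
usual construction of $\kappa^+$ functions increasing under eventual
domination.

For each $\alpha<\kappa^+$ fix an injection $e_\alpha\colon\alpha\to\kappa$.
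Define $h_\alpha\colon\kappa\to\kappa$ recursively by
\[
 h_\alpha(\xi)=\sup\{h_\beta(\xi)+1:\beta<\alpha,\ e_\alpha(\beta)\leq\xi\}.
\]
The supremum is less than $\kappa$ by regularity. We have
$h_\beta(\xi)<h_\alpha(\xi)$ whenever $\beta<\alpha$ and
$\xi\geq e_\alpha(\beta)$. For $\beta<\alpha$ and $n<\omega$ let
\[
 j(\alpha,\beta,n)=
 \bigl(e_\alpha(\beta),\,h_\alpha(e_\alpha(\beta)),\,n\bigr)\in J.
\]
For fixed $\alpha$, this letter determines $\beta$ and $n$.

Let $T_\alpha$ be the set of words
\[
 j(\alpha_0,\alpha_1,n_1)\,j(\alpha_1,\alpha_2,n_2)\cdots
 j(\alpha_{m-1},\alpha_m,n_m),
\]
where $m\geq0$, $\alpha=\alpha_0>\alpha_1>\cdots>\alpha_m$ and
$n_1,\ldots,n_m<\omega$. Then
\[
 T_\alpha=\{\emptyset\}\cup
 \bigcup_{\beta<\alpha,\ n<\omega}j(\alpha,\beta,n)\,T_\beta,
 \tag{$\dagger\dagger$}
\]
and the union is disjoint. Put $T=\bigcup_{\alpha<\kappa^+}T_\alpha$. Any
block of consecutive letters of a word in $T$ is again in $T$.

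\begin{lemma}\label{once}
In every non-empty word of $T$, some letter occurs exactly once.
\end{lemma}

\proof
Write the word as above, and let $\xi$ be the largest first coordinate of any
of its letters. Then
\[
 h_{\alpha_0}(\xi)>h_{\alpha_1}(\xi)>\cdots>h_{\alpha_m}(\xi).
\]
If the $s$th letter has first coordinate $\xi$, its second coordinate is
$h_{\alpha_{s-1}}(\xi)$. So no letter with first coordinate $\xi$ is repeated.
\fin

We next represent $T$ in a soluble group, by applying twice the construction
which underlies the Magnus embedding \cite{Ma}. Let $A$ be a group and
$(a_j)_{j\in J}$ a family of its elements. For a word $w=j_1\cdots j_m$ write
$a_w=a_{j_1}\cdots a_{j_m}$, with $a_\emptyset=1$. Given a prime $p$, put
\[
 A^\sharp=\F_p[A\times J]\rtimes A,\qquad a_j^\sharp=([1,j],a_j),
\]
where $a[a',j]=[aa',j]$. Then
\[
 a^\sharp_w=\Bigl(\sum_{s=1}^m[a_{j_1\cdots j_{s-1}},j_s],\ a_w\Bigr).
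 \tag{$\sharp$}
\]
The first coordinate records the edges which $w$ traverses in the Cayley
graph.

Let $A_0$ be an elementary abelian group with basis $(a_j)_{j\in J}$. Put
\[
 A_1=A_0^\sharp,\quad b_j=a_j^\sharp,\qquad
 A_2=A_1^\sharp,\quad c_j=b_j^\sharp.
\]
The three primes involved are arbitrary, and all three groups have cardinality
$\kappa$. Let $\Lambda$ be the subgroup of $A_2$ generated by the $c_j$. For
$g\in\Lambda$, let $\varphi(g)$ be its first coordinate, a function on
$A_1\times J$.

\begin{lemma}\label{paths}
(i) The maps $w\mapsto b_w$ and $w\mapsto c_w$ are injective on $T$.

(ii) If $g\in\Lambda$ and $\varphi(g)=0$, then $g=1$.

(iii) For each $g\in\Lambda$ and $\eta\in A_1\times J$ there is a letter $j$
such that $\varphi(gc_w)(\eta)=\varphi(g)(\eta)$ for all $w\in T$ which do not
begin with $j$.
\end{lemma}

\proof
(i) By Lemma~\ref{once}, $a_u\neq1$ for every non-empty $u\in T$. So if
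$w=j_1\cdots j_m\in T$, the elements $a_{j_1\cdots j_s}$ $(0\leq s\leq m)$ are
distinct. By $(\sharp)$, the first coordinate of $b_w$ has support of size
$m$, and $j_s$ is the only $j$ for which $(a_{j_1\cdots j_{s-1}},j)$ lies in
this support. Thus $w$ can be recovered from $b_w$, one letter at a time.
Finally, $b_w$ is the second coordinate of $c_w$.

(ii) Let $\partial$ be the linear map given by $\partial[b,j]=[bb_j]-[b]$ for
$b\in A_1$ and $j\in J$. It commutes with the action of $A_1$. Hence the
elements $(f,b)$ of $A_2$ with $\partial f=[b]-[1]$ form a subgroup. This
subgroup contains every $c_j$, so it contains $\Lambda$; and in it $f=0$
implies $b=1$.

(iii) Let $g=(f,b)$ and $\eta=(b',j')$. We have
$\varphi(gc_w)=f+b\varphi(c_w)$. If this differs from $f$ at $\eta$, then by
$(\sharp)$ the word $w$ has an initial segment $uj'$ with $b_u=b^{-1}b'$. By
(i), at most one $u\in T$ satisfies this equation. So all such $w$ have the
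same first letter.
\fin

\begin{proposition}\label{colour}
Let $H$ be a group containing $A_2$ as a subgroup of index at least $\kappa$.
There is a rigid function $\sigma\colon H\to\{0,1,2\}$ with the following
property: for each $t\in H$ there is a letter $j$ such that
$\sigma(c_w^{-1}t)=\sigma(t)$ for all $w\in T$ which do not begin with $j$.
\end{proposition}

\proof
Choose $t_\eta\in H$, for $\eta\in A_1\times J$, so that the cosets
$\Lambda t_\eta$ differ from each other and from $\Lambda$. Let $\sigma$ be $2$
on $\Lambda$. For $g\in\Lambda$ let
\[
 \sigma(g^{-1}t_\eta)=
 \begin{cases}
 1&\text{if }\varphi(g)(\eta)\neq0,\\
 0&\text{if }\varphi(g)(\eta)=0.
 \end{cases}
\]
Let $\sigma$ be $0$ on all remaining cosets.

Suppose $\sigma(gt)=\sigma(t)$ for all $t$. Taking $t=1$ gives $g\in\Lambda$.
Taking $t=t_\eta$ gives $\varphi(g^{-1})(\eta)=0$, for every $\eta$. So $g=1$
by Lemma~\ref{paths}(ii), and $\sigma$ is rigid.

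If $t=g^{-1}t_\eta$ with $g\in\Lambda$, then
$c_w^{-1}t=(gc_w)^{-1}t_\eta$, and Lemma~\ref{paths}(iii) provides the
required letter. For any other $t$, the function $\sigma$ is constant on
$\Lambda t$.
\fin

\section*{Long Uniserial Modules}

\noindent
{\bf Definition.} Let $x$ be a free functional on an $\F_pG$-module $V$. A
family $(c_j)_{j\in J}$ in $G$ is {\em contracting for $x$} if
\begin{itemize}
\item[(a)] $w\mapsto c_w$ is injective on $T$; and
\item[(b)] for each $v\in V$ there is a finite set $F\subseteq J$ such that
$x(c_w^{-1}v)=x(v)$ for all $w\in T$ which do not begin with a letter of $F$.
\end{itemize}

Such a family turns each tree $T_\alpha$ into a compact subset of $G$. The
next proof is an equivariant version of the classical correspondence between
the Cantor--Bendixson filtration of a compact scattered space and the socle
series of its ring of locally constant functions.

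\begin{theorem}\label{module}
Let $x$ be a free functional on an $\F_pG$-module $V$, and suppose there is a
contracting family for $x$. Then the $(V\rtimes G)$-module $\F_q^G$ defined by
$(*)$ has a submodule $U$ whose submodules form a strictly increasing
continuous chain $\langle U_\alpha:\alpha\leq\kappa^+\rangle$, with
$U_{\alpha+1}/U_\alpha\cong S(x)$ for every $\alpha<\kappa^+$.
\end{theorem}

\proof
Let $(c_j)$ be contracting, give $G$ the $x$-topology, and put
$K_\alpha=\{c_w:w\in T_\alpha\}$. By (a) and $(\dagger\dagger)$, the set
$K_\alpha$ is the disjoint union of $\{1\}$ and the sets
\[
 c_{j(\alpha,\beta,n)}K_\beta\qquad(\beta<\alpha,\ n<\omega),
\]
which we call its {\em pieces}. Different pieces correspond to different first
letters. So by (b),
\[
 \parbox{0.8\textwidth}{every neighbourhood of $1$ contains all but finitely
 many pieces of $K_\alpha$.} \tag{$\star$}
\]
By induction on $\alpha$ it follows that $K_\alpha$ is compact. In particular,
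all pieces are closed.

Let $u_\alpha=1_{K_\alpha}$, so that $gu_\alpha=1_{gK_\alpha}$ for $g\in G$.
For $\alpha\leq\kappa^+$ let $U_\alpha$ be the $\F_q$-span of
\[
 \{gu_\beta:g\in G,\ \beta<\alpha\},
\]
and let $U=U_{\kappa^+}$. These subspaces form a continuous chain, starting
with $U_0=0$.

We first show by induction that each $U_\alpha$ is a submodule. Only the
successor step needs proof, so suppose that $U_\alpha$ is a submodule. For
$v\in V$, the operator $D=(v,1)-\chi_1(v)$ is multiplication by a function
which vanishes near $1$. By $(\star)$ we have $Du_\alpha=Dz$, where $z$ is the
sum of the characteristic functions of finitely many pieces. Since
$z\in U_\alpha$, we get
$(v,1)u_\alpha\equiv\chi_1(v)u_\alpha\pmod{U_\alpha}$. Consequently
\[
 (v,1)gu_\alpha=g\,(g^{-1}v,1)u_\alpha\equiv\chi_g(v)\,gu_\alpha
 \pmod{U_\alpha}.
\]
Thus $U_{\alpha+1}$ is a submodule, and comparison with $(**)$ shows that
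$[g]\mapsto gu_\alpha+U_\alpha$ defines an epimorphism
\[
 \pi_\alpha\colon S(x)\longrightarrow U_{\alpha+1}/U_\alpha.
\]
For a basic set $E$, multiplication by $1_E$ is the action of an element of
the group algebra, by the proof of Lemma~\ref{induced}(i). Applying
$\pi_\alpha$, we obtain
\[
 1_E\cdot gu_\alpha\equiv 1_E(g)\,gu_\alpha\pmod{U_\alpha}.
 \tag{$\star\star$}
\]

Next we prove the following statement by induction on $\alpha\leq\kappa^+$:
\[
 \parbox{0.8\textwidth}{the $U_\beta$ with $\beta\leq\alpha$ are distinct,
 and they are all the submodules of $U_\alpha$.} \tag{$P_\alpha$}
\]
This is trivial for $\alpha=0$. Suppose $\alpha$ is a limit ordinal.
Distinctness is clear. If $N$ is a proper submodule of $U_\alpha$, then by
continuity there is a largest $\delta<\alpha$ with $U_\delta\subseteq N$. By
induction $N\cap U_\beta=U_\delta$ whenever $\delta\leq\beta<\alpha$, so
$N=U_\delta$.

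Now assume $(P_\alpha)$, where $\alpha<\kappa^+$. We claim that
\[
 \parbox{0.8\textwidth}{for every $z\in U_\alpha$, the submodule $N$
 generated by $u_\alpha+z$ contains $U_\alpha$.} \tag{$\#$}
\]
We may suppose $\alpha>0$. Let $\delta<\alpha$ be any ordinal with
$z\in U_{\delta+1}$. The union of these $U_{\delta+1}$ is $U_\alpha$, so it is
enough to show that $U_{\delta+1}\subseteq N$. Write
\[
 z\equiv\sum_{g\in Z}k_g\,gu_\delta\pmod{U_\delta},
\]
with $Z\subseteq G$ finite and $k_g\in\F_q$. The elements
$c_{j(\alpha,\delta,n)}$ $(n<\omega)$ are distinct and different from $1$.
Choose one of them, $t$, which is not in $Z$.

Since $t$ and $1$ have disjoint neighbourhoods, $(\star)$ shows that some
neighbourhood of $t$ omits $1$ and meets only finitely many pieces of
$K_\alpha$. The pieces are closed, and the only one containing $t$ is
$tK_\delta$. So there is a basic set $E$ such that
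\[
 t\in E,\qquad E\cap Z=\emptyset,\qquad E\cap K_\alpha=E\cap tK_\delta.
\]
Using $(\star\star)$ at $\delta$, we find
\[
 1_E\cdot(u_\alpha+z)=1_E\cdot tu_\delta+1_E\cdot z
 \equiv tu_\delta\pmod{U_\delta}.
\]
The left side belongs to $N$ by Lemma~\ref{induced}(i). Also
$tu_\delta\notin U_\delta$, since $U_{\delta+1}\neq U_\delta$. Thus $N$ contains
an element of $U_{\delta+1}\setminus U_\delta$. By $(P_\alpha)$ this element
generates $U_{\delta+1}$, which proves $(\#)$.

It follows that $u_\alpha\notin U_\alpha$. For $\alpha=0$ this holds because
$u_0=[1]$. For $\alpha>0$ we could otherwise take $z=-u_\alpha$ in $(\#)$ and
get $U_\alpha=0$. Since $S(x)$ is simple, $\pi_\alpha$ is therefore an
isomorphism. A submodule of $U_{\alpha+1}$ not contained in $U_\alpha$ maps onto
the simple module $U_{\alpha+1}/U_\alpha$, so it contains some $u_\alpha+z$
with $z\in U_\alpha$. By $(\#)$ it equals $U_{\alpha+1}$. This gives
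$(P_{\alpha+1})$ and completes the induction.
\fin

It remains to produce a contracting family without losing the minimal
condition on the group.

\begin{theorem}\label{step}
Let $(G,V)$ be admissible, where $G$ has derived length $d$ and
$|G|\leq|V|=\kappa$. Then there is an admissible pair $(G^*,U)$ such that
$|G^*|=\kappa$, $|U|=\kappa^+$, and $G^*$ has derived length at most $d+7$.
\end{theorem}

\proof
Put $(G_0,V_0)=(G,V)$. By Proposition~\ref{pairs} we can define admissible
pairs
\[
 (G_{i+1},V_{i+1})=(V_i\rtimes G_i,\ S(x_i))\qquad(0\leq i\leq5),
\]
where $x_i$ is a free and separating functional on $V_i$. Let $p_i$ be the
characteristic of $V_i$. We have $|G_i|=\kappa$ for $1\leq i\leq6$. As a
$G_i$-module, $V_{i+1}$ is the regular module $\F_{p_{i+1}}[G_i]$. So for
$i\leq4$ the group $G_{i+2}$ contains $\F_{p_{i+1}}[G_i]\rtimes G_i$.

Suppose $1\leq i\leq4$ and $A\leq G_i$ has index $\kappa$. Choose elements
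$t_j$ $(j\in J)$ of $G_i$ with the cosets $At_j$ distinct. Then
$[a,j]\mapsto[at_j]$ embeds the $A$-module $\F_{p_{i+1}}[A\times J]$ in
$\F_{p_{i+1}}[G_i]$. Hence $A^\sharp$, formed with the prime $p_{i+1}$, embeds
in $\F_{p_{i+1}}[G_i]\rtimes G_i$. Its image projects onto $A\leq G_i$, so it
has index $\kappa$ in this group, and therefore also in $G_{i+2}$.

Choose a subspace $A_0$ of $V_0$ of dimension and codimension $\kappa$. It has
index $\kappa$ in $G_1$. Two applications of the preceding paragraph give
\[
 A_1\leq G_3\quad\text{and}\quad A_2\leq G_5,
\]
each of index $\kappa$. Let $\sigma$ be the rigid function on $G_5$ given by
Proposition~\ref{colour}. By Lemma~\ref{induced}(iii), the rule
$y([t])=\theta_{\sigma(t)}$ defines a free and separating functional on the
$G_6$-module $V_6=\F_{p_6}[G_5]$.

The family $(c_j)$ in $A_2\leq G_5\leq G_6$ is contracting for $y$. Indeed,
(a) is Lemma~\ref{paths}(i). As for (b), we have
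$y(c_w^{-1}[t])=\theta_{\sigma(c_w^{-1}t)}$ for $t\in G_5$. So
Proposition~\ref{colour} gives (b) for each basis vector $[t]$, and the general
case follows by linearity.

Let $G^*=V_6\rtimes G_6$, and let $U$ be the $G^*$-module obtained by applying
Theorem~\ref{module} to $G_6$, $V_6$ and $y$. It is Artinian and uniserial,
and all its simple subquotients are isomorphic to $S(y)$. The pair
$(G^*,S(y))$ is admissible by Proposition~\ref{pairs}(iii), so $(G^*,U)$ is
admissible. Since $|S(y)|=\kappa$ and $U$ has length $\kappa^+$, we have
$|U|=\kappa^+$. Finally, $|G^*|=\kappa$, and $G^*$ arises from $G$ by seven
extensions with abelian kernel.
\fin

\section*{Consequences}

We can now prove the results stated in the Introduction.

\begin{theorem}\label{main}
For every $n<\omega$ there is a soluble group of cardinality $\aleph_n$ and
derived length at most $7n+2$ whose normal subgroups are well ordered by
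inclusion.
\end{theorem}

\proof
Start from $(\dagger)$ and apply Theorem~\ref{step} successively to the regular
cardinals $\aleph_0,\ldots,\aleph_{n-1}$. This yields an admissible pair
$(G,V)$ with $|G|\leq|V|=\aleph_n$, where $G$ has derived length at most
$7n+1$. By Proposition~\ref{pairs}(i), the group $V\rtimes G$ is as required.
\fin

\begin{theorem}\label{spectrum}
An infinite cardinal is the cardinality of a soluble group with Min-n if and
only if it is less than $\aleph_\omega$.
\end{theorem}

\proof
One direction is Theorem~\ref{main}. Conversely, let $G$ satisfy Min-n and
have derived length at most $d$, where $d\geq2$. By McDougall's theorem
$G/G^{(2)}$ is countable. Each $G^{(i)}/G^{(i+1)}$ is an Artinian module over
$\Z[G/G^{(i)}]$, so Lemma~\ref{socle} and induction give
$|G|\leq\aleph_{d-2}$.
\fin

If Min-n is not required of the acting group, then the bound of
Lemma~\ref{socle} is attained at every regular cardinal by groups of bounded
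derived length.

\begin{proposition}
For every infinite regular cardinal $\kappa$ there is a soluble $3$-group of
finite exponent, cardinality $\kappa$ and derived length at most $4$ which has
an Artinian uniserial module of cardinality $\kappa^+$ over $\F_{13}$.
\end{proposition}

\proof
Form $A_0$, $A_1$ and $A_2$ with all three primes equal to $3$. Let
$H=A_2\times A_0$, and take $\sigma$ from Proposition~\ref{colour}. On the
regular module $V=\F_3[H]$, the functional $x([t])=\sigma(t)$ is free because
$\sigma$ is rigid. The family $(c_j)$ is contracting for $x$, just as in the
proof of Theorem~\ref{step}. Apply Theorem~\ref{module} with $q=13$; the
required group is $V\rtimes H$.
\fin

\section*{Derived Length}

The bound $\aleph_{d-2}$ in the proof of Theorem~\ref{spectrum} allows the
cardinality to increase at every step of the derived series after the second.
We finish by showing that, under GCH, each increase needs at least two steps.
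Recall that $\beth_0=\aleph_0$ and $\beth_{n+1}=2^{\beth_n}$.

\begin{proposition}\label{twosteps}
Let $\lambda$ be infinite, and let $Q$ be a locally finite group of cardinality
at most $2^\lambda$ with an abelian normal subgroup $B$ of index at most
$\lambda$. Then every Artinian $\Z Q$-module whose additive group is periodic
has cardinality at most $2^\lambda$.
\end{proposition}

\proof
Put $\mu=2^\lambda$, and suppose $M$ is a counterexample. Passing to a minimal
submodule of cardinality greater than $\mu$, we may assume that $|M|>\mu$ while
all proper submodules have cardinality at most $\mu$. Every non-zero quotient
of $M$ has the same two properties. Since $M$ is periodic, there is a prime $p$
which annihilates more than $\mu$ of its elements; so $pM=0$. Let $P$ be the
$p$-component of $B$, a normal subgroup of $Q$.

We claim that $P$ acts trivially on some non-zero quotient of $M$. Suppose not.
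For a proper submodule $C$, let $C^+/C$ be the submodule of $P$-fixed points of
$M/C$. Then $C^+$ is proper. Moreover $C^+\neq C$, because $P$ acts trivially
on every simple $\F_pQ$-module. Indeed, the elements $g-1$ $(g\in P)$ generate
a nil ideal, since in the group algebra of a finite subgroup $L$ the
corresponding ideal for the normal $p$-subgroup $L\cap P$ is nilpotent. We thus
obtain a strictly increasing continuous chain of proper submodules $C_\alpha$
$(\alpha<\mu^+)$, with $C_0=0$ and $C_{\alpha+1}=C_\alpha^+$. The unions at
limit stages are proper because they have cardinality at most $\mu$.

Consider the normal closures in $Q$ of finite subsets of $P$. There are at most
$\mu$ of them, and they form a directed family with union $P$. Each has
cardinality at most $\lambda$, since $B$ centralizes $P$. As $M/C_\alpha$ is
Artinian, one of them, say $N_\alpha$, has the same fixed points on
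$M/C_\alpha$ as $P$ does. There is an unbounded set $I\subseteq\mu^+$ on which
$N_\alpha$ has a constant value $N$.

Let $\alpha$ be the supremum of the first $\lambda^+$ elements of $I$. Then
$\alpha<\mu^+$, because $\lambda^+\leq\mu$. Choose
$m\in C_{\alpha+1}\setminus C_\alpha$. The set $\{gm-m:g\in N\}$ lies in
$C_\alpha$ and has cardinality at most $\lambda$, so it lies in $C_\beta$ for
some $\beta\in I\cap\alpha$. Since $N=N_\beta$, we get
$m\in C_{\beta+1}\subseteq C_\alpha$. This contradiction proves the claim.

We may therefore assume that $P$ acts trivially on $M$, so that $M$ is a module
over the commutative ring $R=\F_p[B/P]$. By Maschke's theorem, $R$ is a directed
union of finite products of finite fields. Hence its localizations at maximal
ideals are fields algebraic over $\F_p$, and so are countable. Localize at a
maximal ideal at which $M$ does not vanish, and compose with a non-zero linear
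functional. This gives a non-zero $R$-homomorphism $\psi$ from $M$ to a
countable $R$-module.

Let $Y$ be a transversal for $B$ in $Q$. The additive map
$m\mapsto(\psi(ym))_{y\in Y}$ takes at most $\aleph_0^\lambda=\mu$ values. Its
kernel is $\{m:\psi(gm)=0\text{ for all }g\in Q\}$, a proper submodule of $M$.
Thus $|M|\leq\mu$, a contradiction.
\fin

\begin{theorem}\label{beth}
A soluble group with Min-n and of derived length at most $2n+2$ has cardinality
at most $\beth_n$.
\end{theorem}

\proof
The case $n=0$ is McDougall's theorem. Let $n>0$, let $G$ be such a group, and
put $\lambda=\beth_{n-1}$. By Baer's theorem $G$ is locally finite. Let
$Q=G/G^{(2n+1)}$ and $B=G^{(2n)}/G^{(2n+1)}$. By induction
$|Q/B|\leq\lambda$, and by Lemma~\ref{socle} we have
$|B|\leq\lambda^+\leq2^\lambda$. Now Proposition~\ref{twosteps} applies to the
$Q$-module $G^{(2n+1)}$, and gives $|G|\leq2^\lambda$.
\fin

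\noindent
{\bf Remark.} For $n\geq1$, let $d_n$ be the least derived length of a soluble
group with Min-n of cardinality $\aleph_n$. The theorems of McDougall and
Hartley give $d_1=3$. We have shown that $n+2\leq d_n\leq7n+2$ in ZFC, and that
$2n+1\leq d_n$ under GCH. We do not know the exact value of $d_n$ for $n\geq2$,
or whether ZFC decides it.

\end{document}
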